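\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\eps}{\varepsilon}

\title{The Query Complexity of Near-Optimal Distortion\\ under Arbitrary Independent Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a setting where $n$ agents with random values must select one of $m$ alternatives, we ask how much a mechanism has to learn, beyond the agents' rankings, to come close to the optimal expected social welfare. Earlier positive results on distortion under stochastic preferences rely on symmetry among the alternatives. We assume only that different agents are independent: each has an arbitrary distribution of her own over valuation vectors. We show that $\Theta(\log\log m)$ queries per agent are necessary and sufficient. Our main result is a mechanism with distortion $1+\eps$ that asks every agent $\poly(1/\eps)\cdot\log\log m$ yes/no questions, however large $n$ is. It sees the distributions only through polynomially many samples, runs in polynomial time, and can question all agents in parallel. When the distributions are known, it can be made deterministic. This is an exponential improvement over the $\Theta(\log m)$ queries that deterministic mechanisms need in the worst case. Conversely, every constant distortion requires $\Omega(\log\log m)$ queries, even for randomized mechanisms that know the distributions and obtain exact values.
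\end{abstract}

\section{Introduction}

We consider collective decisions in which each of $n$ agents has a non-negative value for each of $m$ alternatives, and the goal is to choose an alternative of high social welfare. The alternatives may be candidates in an election, public projects, or all the ways of matching items to agents. Rankings are easy to elicit and values are not. The \emph{distortion} measures the welfare that a mechanism loses by seeing only part of the values \citep{PR06,BCHLPS15,AFSV21}.

Worst-case distortion bounds are large, which has prompted the study of random preferences. \citet{CGH26} showed that rankings alone give distortion $e/(e-1)$ for $\mathbf{b}$-matching, provided that the agents are independent and that every bundle of the right size is equally likely to be an agent's favorite. For voting, \citet{CF24} showed that one value query per agent gives constant distortion when all values are i.i.d.\ and binary.

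Both results need the alternatives to look alike before the values are drawn, and both papers ask what happens beyond this assumption. \citet{CGH26} point out that prior-independent ordinal mechanisms break down once distributions depend on both the agent and the item. The main open problem of \citet{CF24} is whether a small number of queries gives constant distortion for general value distributions, and they list alternative-specific distributions as a further direction. Without symmetry, the best bound we know for constant distortion is the one inherited from the worst case, namely $O(\log m)$ queries per agent \citep{AFV26}. This leads to the following question:

\begin{center}
\emph{If the agents are independent but their distributions are otherwise arbitrary,\\ how many queries per agent does near-optimal welfare require?}
\end{center}

\subsection{Our Results}

We determine the answer up to a constant factor. The values of a single agent may be correlated in any way, may be unbounded, and need not be normalized.

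\paragraph{A lower bound (Section~\ref{sec:lower}).} Distortion $D$ requires $\Omega(\log\log m)$ queries per agent for every constant $D$. This holds for randomized mechanisms that know the distributions, adapt each query to all earlier answers, and learn exact values. The construction adapts a lower bound for matching due to \citet{AFV26}; we include a short proof.

\paragraph{An optimal mechanism (Section~\ref{sec:upper}).} Our main contribution is the \emph{Shadow Prices} (SP) mechanism. It achieves distortion $1+\eps$ with $\poly(1/\eps)\cdot\log\log m$ queries per agent, each of the form ``is your value for this alternative above this number?'' It needs only samples from the distributions. The questions put to an agent do not depend on anyone else's ranking or answers, so each agent can simply submit her ranking and $O_\eps(\log\log m)$ bits.

The mechanism does not try to learn an agent's values. From her point of view, the other agents put a random \emph{price} on every alternative, namely the amount by which it trails the leader. Her effect on the optimal welfare is her largest surplus at these prices. Since the prices are independent of her values, it is enough to certify a part of her valuation that earns most of this surplus \emph{on average}. Inflating the certified part by a factor $1+\delta$ then makes up for the rest, and we can replace the agents by their inflated reports one at a time, at almost no loss in the expected optimum. There are $O_\eps(\log\log m)$ relevant value scales, and a binary search at each scale would take $O_\eps(\log\log m)$ queries. To avoid the product of the two, we show how to certify the \emph{sum} of the surpluses over all scales at a constant amortized cost per scale.

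\paragraph{Extensions (Section~\ref{sec:conclusion}).} For known distributions, the mechanism can be derandomized, and its guarantee can be made to hold conditionally on every ranking profile. For $\mathbf{b}$-matching with $g$ items, $O_\eps(\log g)$ yes/no questions per agent, on top of rankings of the bundles, give distortion $1+\eps$ under arbitrary independent priors. Our analysis uses independence across agents in an essential way. It does not settle the worst-case query complexity of randomized voting, which we leave open.

\subsection{Related Work}

Value queries were introduced by \citet{ABFV21}, who obtained constant worst-case distortion with $O(\log^2 m)$ queries per agent. \citet{ES25} found the optimal deterministic distortion for any fixed number of queries. \citet{CF24} proved that deterministic mechanisms need $\Omega(\log m)$ queries for constant distortion, and \citet{AFV26} recently matched this bound with distortion $1+\eps$. Their mechanism, like ours, uses geometric value thresholds and weighted searches for prefixes of the rankings. Their weights are driven by the answers collected so far, whereas ours are fixed in advance from samples. They also show that one-sided matching with $n$ agents requires $\Theta(\log n)$ queries for constant distortion, with or without randomization.

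Voting with i.i.d.\ values was studied without queries by \citet{BCHLPS15} and \citet{GKPSZ23}. \citet{CF24} introduced the ratio of expectations that we use and showed that it is $\Omega(m)$ without queries. For a general common distribution with mean $\mu$ and variance $\sigma^2$, they obtained distortion $O(\log m+\log(\sigma^2/\mu^2))$ with one query per agent. Replacing knowledge of the prior by samples is standard in auction design \citep{DRY15}.

We borrow three classical ideas. Exchanging independent summands one at a time is Lindeberg's method. The first phase of our certification procedure finds the maximum of $N$ numbers in a range of size $L$ with $O(N+\log L)$ tests, a bound that goes back to \citet{GGKRS93}. The block decomposition in Claim~\ref{claim:blocks} is the one behind the inequality of \citet{HJ74}. We prove the versions that we need.

\section{Preliminaries}

There are $n$ agents and $m\geq 4$ alternatives, identified with $[n]$ and $[m]$. The \emph{type} of agent $i$ consists of a valuation $v_i\in\mathbb{R}_{\geq0}^m$ and a strict ranking $\succ_i$ such that $c\succ_i c'$ implies $v_i(c)\geq v_i(c')$. Her type is drawn from a distribution $F_i$ under which all values have finite expectation, independently of the other agents. We write $\F=(F_1,\dots,F_n)$, and a \emph{sample} is an independent draw of all $n$ types from $\F$. For a valuation profile $V$, let
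\[
\SW(c,V)=\sum_{i\in[n]}v_i(c)\qquad\text{and}\qquad \OPT(V)=\max_{c\in[m]}\SW(c,V).
\]

A mechanism receives the rankings, asks queries, and returns an alternative. A \emph{value query} returns $v_i(c)$. A \emph{threshold query} reveals only whether $v_i(c)>y$ for a number $y$ chosen by the mechanism, so a value query can simulate it. Bounds on the number of queries apply to every agent in every execution. A mechanism is \emph{local} if the queries to each agent depend only on her own ranking and answers and on the mechanism's samples and coins.

If $\M$ returns the alternative $\hat c$, its \emph{regret} is $\OPT(V)-\SW(\hat c,V)$ and its \emph{distortion} is
\[
\mathrm{dist}(\M,\F)=\frac{\E[\OPT(V)]}{\E[\SW(\hat c,V)]}.
\]
The expectations are over the types and over any samples and coins that $\M$ uses. We assume $\E[\OPT(V)]>0$. Logarithms are in base $2$, and running times count arithmetic operations.

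\section{A Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $D\geq1$ and $m\geq4$, there are independent priors over $m$ alternatives such that any randomized mechanism with distortion at most $D$ needs
\[
q\;\geq\;\frac{\log\log m}{12D\log\lceil 6D\rceil}-2
\]
value queries per agent, even if it knows the priors.
\end{theorem}

\begin{proof}
Let $B=\lceil 6D\rceil$, and let $L\geq0$ be the largest integer with $(L+1)^{B^L}\leq m$. By maximality, $\log\log m\leq (L+1)\log B+\log\log(L+2)\leq 2(L+1)\log B$. It therefore suffices to prove $q\geq L/(6D)-1$, and we may assume $L\geq1$.

There are $n=B^L$ agents. An alternative gives each agent either nothing or a \emph{grade} $j\in[L]$, with at most $B^j$ agents receiving grade $j$. There are at most $(L+1)^n\leq m$ such alternatives, and we add duplicates to reach exactly $m$. Let $\xi_{ij}$ be independent bits with $\Pr[\xi_{ij}=1]=B^j/n$. Agent $i$ has value $B^{-j}$ for receiving grade $j$ if $\xi_{ij}=1$, value $B^{-j-1}$ if $\xi_{ij}=0$, and value $0$ for receiving nothing. She ranks the alternatives by increasing grade, with those that give her nothing last and ties broken in a fixed way. These rankings are always consistent with the values and reveal nothing about the bits.

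We first bound the optimum. Let $X_j$ count the agents whose first non-zero bit is $\xi_{ij}$. Each agent is counted with probability at least $\frac{B^j}{n}\left(1-\frac{1}{B-1}\right)\geq \frac{B^j}{2n}$. Throw these agents independently and uniformly into $B^j$ bins. A bin is non-empty with probability at least $1-e^{-1/2}>1/3$, so $\E[\min\{X_j,B^j\}]\geq B^j/3$. Giving grade $j$ to $\min\{X_j,B^j\}$ of these agents, for every $j$, shows that $\E[\OPT(V)]\geq L/3$.

Now consider a mechanism that asks $q$ queries per agent, and let it ask each agent one more query, about its output. Every query inspects at most one bit, and the welfare of the output is at most
\[
\sum_{j\in[L]}B^j\cdot B^{-j-1}+\sum_{(i,j)\text{ inspected}}B^{-j}\xi_{ij}.
\]
A bit that is inspected for the first time is independent of the history, so it adds $1/n$ to the second sum in expectation. Hence, the expected welfare is at most $L/B+q+1$. Distortion at most $D$ gives $\frac{L}{3D}\leq\frac{L}{6D}+q+1$, as desired.
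\end{proof}

\section{The Shadow Prices Mechanism}\label{sec:upper}

This section is devoted to the matching upper bound.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, there is a randomized local mechanism that asks each agent at most $\poly(1/\eps)\cdot\log\log m$ threshold queries and has distortion at most $1+\eps$ for all independent priors $\F$. It accesses $\F$ only through $\poly(n,m,1/\eps)$ samples and runs in $\poly(n,m,1/\eps)$ time.
\end{theorem}

Suppose that $A\in\mathbb{R}^m$ holds the total score that the alternatives receive from everyone except one agent. Its \emph{price vector} is $a(c)=\max_{c'}A(c')-A(c)$. For $w\in\mathbb{R}^m_{\geq0}$, define the \emph{surplus} $G_a(w)=\max_c\,(w(c)-a(c))$. Some price is zero, so the surplus is non-negative, and
\begin{equation}\label{eq:surplus}
\max_c\,\bigl(A(c)+w(c)\bigr)=\max_c A(c)+G_a(w).
\end{equation}

\paragraph{Warming-up (binary values).} The idea is easiest to see when values are binary and $A$ is integral. An agent who approves her top $p$ alternatives has surplus $1$ if one of them has price zero, and surplus $0$ otherwise. Let $h(p)$ be the probability of the former event, over the other agents. Ignoring probabilities below $1/\poly(m)$, a binary search over powers of two takes $O(\log\log m)$ queries and finds an approved prefix of length $\hat p$ with $h(\hat p)\geq h(p)/2$. If we keep only this prefix but count it twice, her expected surplus does not decrease. Doing so for one agent after another yields certified values whose expected optimum is about half of the true one.

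For general values, an agent has one such prefix for each value scale. Section~\ref{sec:sum} shows how to search all scales together. Section~\ref{sec:bounded} presents the mechanism for bounded values, and Section~\ref{sec:general} removes the bound.

\subsection{Certifying a Sum}\label{sec:sum}

Let $x_1,\dots,x_N\in[0,2]$ be unknown. A \emph{test} $(k,y)$ with $y>0$ succeeds if $x_k\geq y$. Denote by $\hat x_k$ the largest $y$ for which a test $(k,y)$ has succeeded, or $0$ if there is none.

\begin{lemma}\label{lem:sum}
For $\eta\in(0,1/3]$ and $\tau\in(0,1)$, there is a randomized procedure that always performs
$O\bigl(N\eta^{-2}\log(1/\eta)+\eta^{-1}\log\log(4/\tau)\bigr)$ tests and satisfies
\[
\E\Bigl[\sum_{k\in[N]}(x_k-\hat x_k)\Bigr]\leq 3\eta\sum_{k\in[N]}x_k+N\tau .
\]
\end{lemma}

\begin{proof}
Let $S=\sum_k x_k$. We first give a two-phase procedure that always ends with $\sum_k(x_k-\hat x_k)\leq 2\eta S+N\tau$ and uses few tests in expectation.

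\smallskip\noindent\emph{Phase 1: finding the scale of the maximum.} Let $L=\lceil\log(4/\tau)\rceil$, and let $\ell_k\in\{0,\dots,L\}$ count the numbers among $\tau,2\tau,\dots,2^{L-1}\tau$ that are at most $x_k$. One test decides whether $\ell_k\geq s$ for a given $s$. To compute $\ell^*=\max_k\ell_k$, we maintain a set $J\subseteq[N]$ and an integer interval $[\lo,\hi]$ with
\[
\ell^*=\max_{j\in J}\ell_j\in[\lo,\hi],
\]
starting from $J=[N]$ and $[0,L]$. While $\lo<\hi$, we do the following.
\begin{enumerate}
\item Pick $k\in J$ uniformly at random. Run $|J|$ steps of binary search for $\max\{\ell_k,\lo\}$ in $[\lo,\hi]$, stopping early if it is found. Let $[\lo',\hi']$ be the resulting interval.
\item Test for every $j\in J$ whether $\ell_j>\hi'$. If this holds for some $j$, keep only such indices in $J$ and set $\lo=\hi'+1$. Otherwise, replace $[\lo,\hi]$ by $[\lo',\hi']$.
\end{enumerate}
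Both cases preserve the invariant, and an iteration uses at most $2|J|$ tests.

Let $\Psi=|J|+\lceil\log(\hi-\lo+1)\rceil$ while $\lo<\hi$, and let $\Psi=0$ at the end. We claim that an iteration decreases $\Psi$ by at least $r=|\{j\in J:\ell_j\leq\ell_k\}|$. This is clear for the last iteration. In any other iteration, either $J$ loses these $r$ indices, or the logarithmic term drops by at least $|J|\geq r$; neither term ever grows. Since $\E[r]\geq|J|/2$, the expected number of tests in this phase is at most $4(N+\lceil\log(L+1)\rceil)$.

If $\ell^*=0$, then $S\leq N\tau$ and we stop. Otherwise, $M=2^{\ell^*-1}\tau$ satisfies $M\leq\max_k x_k<2M$.

\smallskip\noindent\emph{Phase 2: climbing ladders in random order.} Relabel the indices by a uniformly random permutation. For $j=1,\dots,N$, set
\[
T_j=\max\Bigl\{M,\ \sum_{l<j}z_l\Bigr\}\qquad\text{and}\qquad y_j=\frac{\eta T_j}{N},
\]
and test $x_j$ against $y_j,(1+\eta)y_j,(1+\eta)^2y_j,\dots$ until a test fails. Let $z_j\leq\hat x_j$ be the last threshold passed, or $0$ if there is none. Then
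\begin{equation}\label{eq:ladder}
x_j-z_j\leq y_j+\eta x_j .
\end{equation}
Since $T_j\leq S$, summing gives $\sum_j(x_j-\hat x_j)\leq2\eta S$.

To count the tests, let $S_j=x_1+\dots+x_j$. As $T_j$ is non-decreasing in $j$, summing (\ref{eq:ladder}) over the first $j-1$ indices gives $S_{j-1}\leq T_j+\eta T_j+\eta S_{j-1}$, and so $S_{j-1}\leq 2T_j$. Also $x_j<2M\leq 2T_j$. Hence $S_j\leq4T_j$, and the number of tests on index $j$ is at most
\[
2+\frac{2}{\eta}\ln\Bigl(1+\frac{x_j}{y_j}\Bigr)\leq 2+\frac2\eta\ln\Bigl(1+\frac{4N}{\eta}\cdot\frac{x_j}{S_j}\Bigr),
\]
with the convention $0/0=0$. The first $j$ indices are in uniformly random order, so $\E[x_j/S_j]\leq1/j$. By Jensen's inequality and $N!\geq(N/e)^N$, the expected number of tests in this phase is at most
\[
2N+\frac2\eta\sum_{j=1}^N\ln\frac{5N}{\eta j}\leq 2N+\frac{2N}{\eta}\ln\frac{5e}{\eta}.
\]

Finally, let $Q_0$ be the sum of the bounds for the two phases, and halt the procedure after $\lceil Q_0/\eta\rceil$ tests. By Markov's inequality, it is cut short with probability at most $\eta$, and then the loss is at most $S$. This adds at most $\eta S$ to the expected loss.
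\end{proof}

\subsection{Bounded Values}\label{sec:bounded}

We now assume that all values lie in $[0,1]$. Fix $\delta\in(0,1/2]$, let $\theta=\delta^2/\ln(2m)$, and let $N$ be the least integer with $\theta(1+\delta)^N\geq1$. The \emph{value scales} are $\theta_k=\theta(1+\delta)^{k-1}$ for $k\in[N]$. The remaining parameters are
\[
\eta=\frac{\delta^3}{24},\qquad \tau=\frac{\delta\theta}{4Nm},\qquad R=\left\lceil (Nm/\tau)^2\right\rceil .
\]
We split each valuation into a small part and a rounded large part:
\[
s_i(c)=v_i(c)\cdot\one[v_i(c)\leq\theta],\qquad u_i(c)=\max\{\theta_k:\theta_k<v_i(c)\},
\]
where the maximum of an empty set is $0$. Then
\begin{equation}\label{eq:round}
s_i+u_i\leq v_i\leq s_i+(1+\delta)u_i .
\end{equation}

\paragraph{Interviewing an agent.} Fix an agent $i$, and let $p_k$ be the number of alternatives that she values above $\theta_k$. These form a prefix of her ranking. For a price vector $a$ and $p\in[m]$, let $a_{\leq p}$ be the lowest price among her top $p$ alternatives, and define
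\[
Y_k(p,a)=\bigl((1+\delta)\theta_k-a_{\leq p}\bigr)\cdot\one[a_{\leq p}\leq\theta_k],\qquad Y_k(0,a)=0 .
\]
This quantity lies in $[0,2]$ and is non-decreasing in $p$.

The interview uses a list $\A_i$ of $R$ price vectors. Let $\tilde h_k(p)$ be the average of $Y_k(p,a)$ over this list; it can be computed from her ranking. We run the procedure of Lemma~\ref{lem:sum} on the unknown numbers $x_k=\tilde h_k(p_k)$. To perform a test $(k,y)$, find the least $p$ with $\tilde h_k(p)\geq y$. If there is none, the test fails. Otherwise, ask whether she values her $p$-th alternative above $\theta_k$. The answer is yes exactly when $p\leq p_k$, that is, when $x_k\geq y$.

Let $\hat p_k$ be the largest position that received a yes at scale $k$, or $0$ if there is none. Thus, $\hat p_k\leq p_k$ and $\tilde h_k(\hat p_k)\geq\hat x_k$. Her \emph{report} is the vector
\[
\hat u_i(c)=\max\{\theta_k: c\text{ is among her top }\hat p_k\text{ alternatives}\},
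\]
and it satisfies $\hat u_i\leq u_i$.

\paragraph{The mechanism.} Mechanism SP is shown as Algorithm~\ref{alg:sp}. It builds the price lists from samples before it meets any agent. In the list of agent $i$, earlier agents are represented by their inflated reports and later agents by their rounded values. Small values are never asked about; they are taken from a single sample.

\begin{algorithm}[h]
\caption{The Shadow Prices Mechanism (values in $[0,1]$)}\label{alg:sp}
\begin{algorithmic}[1]
\State Draw a sample and let $b$ be the sum of the small parts of its $n$ valuations
\For{$i=1,\dots,n$}
  \State $\A_i\gets$ empty list
  \For{each of $R$ fresh samples}
    \State For $j<i$, simulate the interview of the sampled agent $j$ with $\A_j$ and fresh coins
    \State Within this sample, compute $A=b+(1+\delta)\sum_{j<i}\hat u_j+\sum_{j>i}u_j$
    \State Append the price vector of $A$ to $\A_i$
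  \EndFor
\EndFor
\State Interview each actual agent $i$ with $\A_i$ and fresh coins, obtaining $\hat u_i$
\State \Return an alternative $\hat c$ that maximizes $b(c)+\sum_{i\in[n]}\hat u_i(c)$
\end{algorithmic}
\end{algorithm}

The mechanism is local, uses $1+nR$ samples, and runs in $\poly(n,m,1/\delta)$ time. We have $N=O(\delta^{-1}\log(\delta^{-1}\log m))$ and $1/\tau=\poly(m/\delta)$. By Lemma~\ref{lem:sum}, each agent is asked at most $\poly(1/\delta)\cdot\log\log m$ queries.

\begin{theorem}\label{thm:bounded}
If all values lie in $[0,1]$ and $\E[\OPT(V)]\leq1$, then the expected regret of SP is at most $11\delta$.
\end{theorem}

The proof rests on the next lemma, which says that replacing one agent by her inflated report costs almost nothing. For the actual agents and $i=0,\dots,n$, define
\[
\Phi_i=\E\Bigl[\max_c\Bigl(b(c)+(1+\delta)\sum_{j\leq i}\hat u_j(c)+\sum_{j>i}u_j(c)\Bigr)\Bigr].
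\]

\begin{lemma}\label{lem:replace}
For every $i\in[n]$, we have $\Phi_i\geq\Phi_{i-1}-4N\tau\cdot\Pr[u_i\neq0]$.
\end{lemma}

\begin{proof}
Let $a$ be the price vector of $b+(1+\delta)\sum_{j<i}\hat u_j+\sum_{j>i}u_j$, computed from the actual agents. By (\ref{eq:surplus}),
\[
\Phi_i-\Phi_{i-1}=\E\bigl[G_a((1+\delta)\hat u_i)-G_a(u_i)\bigr].
\]
Condition on $b$, on the lists $\A_1,\dots,\A_{i-1}$, and on the type of agent $i$. Because the agents are independent and the interviews are local, $a$ and the $R$ vectors in $\A_i$ are then i.i.d., and they are independent of the coins used to interview agent $i$. If $u_i=0$, then $\hat u_i=0$ and both surpluses vanish. So, it suffices to show that the conditional expectation of the difference is at least $-4N\tau$.

Let $Y=\max_kY_k(p_k,a)$ and $\hat Y=\max_kY_k(\hat p_k,a)$.

\begin{claim}\label{claim:pointwise}
In every outcome,
\[
G_a((1+\delta)\hat u_i)\geq\hat Y,\qquad Y\geq(1+\delta)\,G_a(u_i),\qquad \sum_{k\in[N]}Y_k(p_k,a)\leq\frac{4Y}{\delta^2}.
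\]
\end{claim}

\begin{proof}
If $\hat p_k\geq1$, the cheapest of the top $\hat p_k$ alternatives has reported value at least $\theta_k$ and price $a_{\leq\hat p_k}$. Together with the non-negativity of the surplus, this gives the first inequality.

For the second, suppose that $G_a(u_i)>0$ is attained at $c$. Then $u_i(c)=\theta_k$ for some $k$, and $a_{\leq p_k}\leq a(c)<\theta_k$. Hence, $Y\geq(1+\delta)\theta_k-a(c)\geq(1+\delta)G_a(u_i)$.

For the third, suppose that the sum is positive, and let $k^*$ be the largest index of a non-zero term. Then $Y\geq\delta\theta_{k^*}$, while the sum is at most $(1+\delta)\sum_{k\leq k^*}\theta_k\leq(1+\delta)^2\theta_{k^*}/\delta\leq4\theta_{k^*}/\delta$.
\end{proof}

Let $h_k(p)=\E[Y_k(p,a)]$ and $\Delta=\max_{k,p}|\tilde h_k(p)-h_k(p)|$. Each $\tilde h_k(p)$ is an average of $R$ independent variables with mean $h_k(p)$ and variance at most $1$. Therefore, $\E[\Delta]\leq Nm/\sqrt R\leq\tau$. We now have
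\begin{align*}
\E[Y-\hat Y]&\leq\E\Bigl[\sum_k\bigl(h_k(p_k)-h_k(\hat p_k)\bigr)\Bigr]
\leq\E\Bigl[\sum_k(x_k-\hat x_k)\Bigr]+2N\tau\\
&\leq3\eta\,\E\Bigl[\sum_kx_k\Bigr]+3N\tau
\leq3\eta\sum_kh_k(p_k)+4N\tau
\leq\frac\delta2\,\E[Y]+4N\tau .
\end{align*}
The first inequality holds because every difference $Y_k(p_k,a)-Y_k(\hat p_k,a)$ is non-negative and $a$ is independent of $(\hat p_k)_k$. The second uses $\tilde h_k(\hat p_k)\geq\hat x_k$ and the bound on $\E[\Delta]$. The third is Lemma~\ref{lem:sum}, applied for each fixed list $\A_i$. The fourth uses $\E[x_k]=h_k(p_k)$, and the last follows from Claim~\ref{claim:pointwise} and $\eta=\delta^3/24$. Using the claim again,
\[
\E[G_a((1+\delta)\hat u_i)]\geq\E[\hat Y]\geq\Bigl(1-\frac\delta2\Bigr)(1+\delta)\,\E[G_a(u_i)]-4N\tau\geq\E[G_a(u_i)]-4N\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We first add up the errors in Lemma~\ref{lem:replace}. If $u_i\neq0$, then $\sum_cv_i(c)>\theta$. By Markov's inequality,
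\[
\sum_{i\in[n]}\Pr[u_i\neq0]\leq\frac1\theta\sum_{c\in[m]}\E[\SW(c,V)]\leq\frac m\theta .
\]
Hence $\Phi_n\geq\Phi_0-4N\tau m/\theta=\Phi_0-\delta$, regardless of the number of agents.

Next, we bound the error due to small values. Let $s=\sum_is_i$ for the actual agents, let $\bar s=\E[s]$, and let $Z=\max_c|s(c)-b(c)|$. Note that $\bar s(c)\leq1$ and $\mathrm{Var}[s_i(c)]\leq\theta\,\E[s_i(c)]$. Set $\lambda=\delta/\theta$. Using independence and $e^z\leq1+z+z^2$ for $|z|\leq1$, we get $\E[e^{\pm\lambda(s(c)-\bar s(c))}]\leq e^{\lambda^2\theta}$ for every $c$. Summing over the $2m$ choices of $c$ and the sign, and applying Jensen's inequality,
\[
\E\bigl[\max_c|s(c)-\bar s(c)|\bigr]\leq\frac{\ln(2m)}{\lambda}+\lambda\theta=2\delta .
\]
Since $b$ has the same distribution as $s$, it follows that $\E[Z]\leq4\delta$.

By the right inequality in (\ref{eq:round}), $(1+\delta)\Phi_0\geq\E[\OPT(V)]-4\delta$. By the left one and $\hat u_i\leq u_i$,
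\begin{align*}
\E[\SW(\hat c,V)]&\geq\E\Bigl[\max_c\Bigl(b(c)+\sum_i\hat u_i(c)\Bigr)\Bigr]-4\delta
\geq\frac{\Phi_n}{1+\delta}-4\delta
\geq\frac{\Phi_0}{1+\delta}-5\delta\\
&\geq\frac{\E[\OPT(V)]}{(1+\delta)^2}-9\delta\geq\E[\OPT(V)]-11\delta .
\end{align*}
The last step uses $(1+\delta)^{-2}\geq1-2\delta$ and $\E[\OPT(V)]\leq1$.
\end{proof}

\subsection{General Values}\label{sec:general}

For unbounded priors, most of the expected welfare may come from rare values that appear in no sample. One additional query per agent takes care of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu=\E[\OPT(V)]$, and set $\kappa=\eps/50$, $r=\lceil\kappa^{-1}\ln(1/\kappa)\rceil$, and $\delta=\kappa/r$. The mechanism draws $r$ samples and lets $T$ be the largest of their optimal welfares, so $\E[T]\leq r\mu$. It calls an agent \emph{heavy} if her value for her top alternative exceeds $T$, which takes one query to check. If some agent is heavy, it returns the top alternative of the heavy agent with the lowest index. If nobody is heavy and $T=0$, it returns any alternative. Otherwise, it returns the output of SP with parameter $\delta$ on the valuations
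\[
v_i'=\frac{v_i}{2T}\cdot\one[i\text{ is not heavy}].
\]
Given $T>0$, these valuations are independent and lie in $[0,1]$. We can sample them by transforming samples from $\F$, and query them by rescaling thresholds. Every agent who is not heavy can be interviewed without waiting for the others. So, the mechanism is local and meets the stated bounds on queries, samples and time.

Call a number $t$ \emph{good} if $\Pr[\OPT(V)>t]\leq\kappa$, and let $t_0$ be the least good number. A sample has optimum below $t_0$ with probability at most $1-\kappa$. Hence, $T$ fails to be good with probability at most $(1-\kappa)^r\leq\kappa$. Since $T$ is independent of $V$, this event contributes at most $\kappa\mu$ to the expected regret. From now on, fix a good $T$.

Let $q_i$ be the probability that agent $i$ is heavy. A heavy agent forces $\OPT(V)>T$, so $\prod_i(1-q_i)\geq1-\kappa$ and $\sum_iq_i\leq2\kappa$. When the mechanism returns the top alternative of agent $i$, its regret is at most the optimal welfare of the other agents. That quantity is independent of her type and has expectation at most $\mu$. Therefore, outcomes with a heavy agent contribute at most $2\kappa\mu$ to the expected regret.

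If nobody is heavy and $T=0$, the regret is zero. For $T>0$, we need the following claim about the profile $V'=(v'_i)_{i\in[n]}$.

\begin{claim}\label{claim:blocks}
If $T>0$ is good, then $\E[\OPT(V')]\leq1$.
\end{claim}

\begin{proof}
Every value in $V'$ is at most $1/2$, and $\Pr[\OPT(V')>1/2]\leq\kappa$. Scan the agents in order and group them into consecutive blocks, closing a block as soon as its own optimal welfare exceeds $1/2$. A closed block has optimal welfare at most $1$, and the final open block has at most $1/2$. By independence, whenever a new block starts, it is eventually closed with conditional probability at most $\kappa$. So, the expected number of closed blocks is at most $\kappa/(1-\kappa)\leq1/2$. The claim follows since $\OPT(V')$ is at most the sum of the optima of the blocks.
\end{proof}

When nobody is heavy, the regret equals $2T$ times the regret of SP on $V'$. Regret is always non-negative, so by Theorem~\ref{thm:bounded} these outcomes contribute at most $22\delta T$. Averaging over $T$, the total expected regret is at most
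\[
\kappa\mu+2\kappa\mu+22\delta r\mu=25\kappa\mu=\frac{\eps\mu}{2}.
\]
The distortion is therefore at most $1/(1-\eps/2)\leq1+\eps$.
\end{proof}

\section{Extensions and Open Problems}\label{sec:conclusion}

When the priors are known, neither samples nor coins are needed.

\begin{corollary}\label{cor:det}
For all independent priors $\F$ and every $\eps\in(0,1]$, there is a deterministic local mechanism with distortion at most $1+\eps$ that asks each agent $\poly(1/\eps)\cdot\log\log m$ threshold queries. If the queries may depend on the whole ranking profile, the guarantee can be made to hold conditionally on every ranking profile of positive probability.
\end{corollary}

\begin{proof}
The samples and coins in Theorem~\ref{thm:main} are independent of the actual types. Fix an outcome for them under which the expected welfare is at least its average. For the second statement, note that the agents remain independent after conditioning on their rankings, and apply the first statement to the conditional priors.
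\end{proof}

By Theorem~\ref{thm:lower} and Corollary~\ref{cor:det}, the number of queries needed for any constant distortion $D>1$ is $\Theta(\log\log m)$, for deterministic and randomized mechanisms alike. Because the dependence on $m$ is so mild, the result is meaningful for exponentially large outcome spaces. In particular, it applies to $\mathbf{b}$-matching without symmetry or additivity.

\begin{corollary}
Suppose that $g\geq2$ items are to be allocated to $n\leq g$ agents under any feasibility constraint, such as quotas. Let the agents have arbitrary non-negative valuations for their own bundles, drawn from known independent priors. Given their rankings of the bundles, $\poly(1/\eps)\cdot\log g$ threshold queries per agent suffice for distortion $1+\eps$.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:det} with the at most $(n+1)^g$ feasible allocations as alternatives, adding duplicates if there are fewer than four. A ranking of bundles induces a ranking of allocations, with ties broken in a fixed way, and a query about an allocation is a query about a bundle.
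\end{proof}

For one-to-one matching, the required input is just a ranking of the items. The corollary is a statement about information only, since our construction takes time polynomial in the number of allocations.

The most interesting remaining problem is to allow correlation across agents. By the minimax principle, this amounts to finding the worst-case query complexity of randomized voting. Theorem~\ref{thm:lower} gives a lower bound of $\Omega(\log\log m)$ there too, and Theorem~\ref{thm:main} shows that no larger bound can come from independent priors. Our argument stops at Lemma~\ref{lem:replace}: with correlation, the prices that an agent faces may depend on exactly where her prefixes end. We have also made no attempt to optimize the dependence on $\eps$ or the number of samples. Finally, SP ignores incentives, whereas the mechanisms of \citet{CGH26} are Bayesian incentive compatible. What can be achieved under asymmetric priors when the agents answer strategically?

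\end{document}
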